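\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathtt i}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\mathbf M}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\allowdisplaybreaks
\title{Exact minimax estimation of Toeplitz covariance matrices for all sample sizes}
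\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The minimax risk for estimating a $p\times p$ Toeplitz covariance matrix and its inverse under the spectral norm is determined up to a factor $1+o(1)$. The result holds as $p\to\infty$, uniformly in the sample size $n\ge1$, for spectral densities of any H\"older smoothness $\beta>0$, and for Gaussian as well as sub-Gaussian innovations. A transition occurs at $n\asymp p^{2\beta}\log p$. Below it, the known rate holds with the Korostelev--Donoho constant. Above an explicit threshold, the covariance risk is asymptotic to $2M_0^2\log(p)/n$, where $M_0$ bounds the spectral density. Inside the transition window it is given by a recovery problem for convolution operators on an interval. For $n\le p^{2\beta}$, the exact constant is shown to be incompatible with adaptation to $\beta$.
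\end{abstract}

\section{Introduction}
Consecutive values of a stationary process have a Toeplitz covariance matrix. This matrix and its inverse are needed to predict, filter or decorrelate a time series, and errors in these tasks are controlled by the spectral norm.

Suppose that $n$ independent copies of a centred $p$-dimensional vector are observed, and that its spectral density has H\"older smoothness $\beta$. For Gaussian data, \citet{CRZ} proved that the minimax squared error is of order $\{\log(np)/(np)\}^{2\beta/(2\beta+1)}$, provided that the optimal number of lags $\{np/\log(np)\}^{1/(2\beta+1)}$ is at most $p/2$. \citet{KK} obtained this rate with a positive definite spline estimator when $n=\mathcal O(p^{\min\{1,\beta\}})$. \citet{KR} extended the upper bound to non-Gaussian data and general masks. Without regularization, their bound is of order $(\log p)^2/n$ for large $n$. Most recently, \citet{HIT} attained the rate without knowledge of $\beta$, allowing non-Gaussian and weakly dependent observations, under the same restriction on the number of lags. These results leave the constant unspecified, and they identify the minimax rate only for $n=\mathcal O(p^{2\beta}\log p)$.

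In this work both limitations are removed. One formula gives the asymptotically exact minimax risk for every $n$, for the covariance matrix and for the precision matrix. To our knowledge, the rate itself is new when $n/(p^{2\beta}\log p)\to\infty$. It rests on a sharp bound for the diagonally averaged sample covariance matrix, which saves a factor $\log p$ over the bound of \citet{KR}.

Exact constants under the supremum norm go back to \citet{Kor} and \citet{Don}, who treated regression and white noise, and to \citet{KN} for densities. For small $n$ we use Donoho's link with optimal recovery. For $n=1$ and sufficiently smooth densities, the resulting constant is the one suggested by the asymptotic equivalence theorem of \citet{GNZ}. For large $n$, the spectral norm and the supremum norm of the spectral density behave differently, and different arguments are needed.

Norms of random Toeplitz matrices were studied by \citet{Mec} and \citet{SV}, and we borrow the idea of localizing in frequency from the latter. In our problem the variances of the entries grow towards the corners. These corners are random Hankel matrices of the kind considered by \citet{NP}.

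Section~\ref{sec:setup} introduces the model and the recovery problem. The estimators are constructed in Section~\ref{sec:method}, and the main results are stated in Section~\ref{sec:theory}. Section~\ref{sec:practice} discusses tuning and adaptation. All proofs are in the appendix.

\section{Set up and Recovery of Toeplitz Matrices}\label{sec:setup}
Let $Y_i=\Sigma^{1/2}Z_i$ $(i=1,\dots,n)$. The $Z_i$ are independent and identically distributed vectors whose coordinates are independent, with mean zero, variance one and $E\exp(Z_{ij}^2/K_0^2)\le2$ for a fixed $K_0\ge2$. This includes Gaussian data. We assume that
$$\Sigma=\Sigma(f)=(\sigma_{j-j'})_{j,j'=1}^p,\qquad \sigma_k=\frac1{2\pi}\int_{-\pi}^\pi f(x)e^{\ii kx}\,dx .$$
The spectral norm is $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius or Hilbert--Schmidt norm. Recall that $\|\Sigma(f)\|\le\|f\|_\infty$, and that $f\le g$ implies $\Sigma(f)\preceq\Sigma(g)$.

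Write $\beta=\gamma+\alpha$ with an integer $\gamma\ge0$ and $0<\alpha\le1$. For $g:\R\to\R$ put
$$[g]=\sup_{x\ne y}\frac{|g^{(\gamma)}(x)-g^{(\gamma)}(y)|}{|x-y|^\alpha},\qquad \cH=\{g:[g]\le1\}.$$
For $0\le\delta<M_0$ and $M_1>0$, the class $\cF_\beta$ consists of the even $2\pi$-periodic $f$ with $\delta\le f\le M_0$ and $[f]\le M_1$. For $\delta>0$ this is the class of \citet{KK}.

Near a fixed frequency and at resolution $1/p$, a Toeplitz matrix resembles a convolution operator. For integrable $g$, let $\hat g(s)=(2\pi)^{-1}\int g(y)e^{\ii sy}dy$, and let $W(g)$ be the operator on $L_2[0,1]$ with kernel $\hat g(s-s')$. Then $\|W(g)\|_F^2=\int_{-1}^1(1-|s|)|\hat g(s)|^2ds$. For a set $\mathcal S$ of operators, let $\rad\mathcal S=\inf_A\sup_{S\in\mathcal S}\|A-S\|$. Define
\begin{equation}\label{eq:rho}
\rho(\lambda)=\sup\Big[\rad\{W(g_1),\dots,W(g_r)\}:\ \max_i\|W(g_i-g_0)\|_F\le\lambda\Big],
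\end{equation}
where the supremum is over all $r$ and all compactly supported $g_0,\dots,g_r\in\cH$. In the language of optimal recovery, this is a radius of information. It depends only on $\beta$ and $\lambda$. We also need the constants
$$\lambda_0=\pi^{\alpha-1},\qquad A_\beta=\sup\{g(0):g\in\cH,\ \|g\|_2\le1\}.$$
The second is that of \citet{Don}. For $\beta\le1$ it equals $\{(2\beta+1)(\beta+1)/(4\beta^2)\}^{\beta/(2\beta+1)}$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item[(i)] The function $\rho$ is continuous and non-decreasing, and $\rho(\lambda)\le\lambda$.
\item[(ii)] For $\lambda\le\lambda_0$, $\rho(\lambda)=\lambda$.
\item[(iii)] For $f\in\cF_\beta$ and $\eta\le1/4$, the upper right $\lfloor\eta p\rfloor\times\lfloor\eta p\rfloor$ block of $\Sigma(f)$ has norm at most $(1+C\eta)\lambda_0M_1p^{-\beta}$, where $C$ depends only on $\beta$.
\end{enumerate}
\end{lemma}

Let $\cD(I)$ be the real vector space of smooth $\kappa$ with compact support in $I$ and $\kappa(-s)=\overline{\kappa(s)}$. For $g$ of polynomial growth put
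$$K_\kappa(y)=\frac1{2\pi}\int\kappa(s)e^{\ii sy}ds,\qquad\langle g,\kappa\rangle=\int gK_\kappa=\int\hat g\kappa,$$
where $\hat g$ is in general a distribution. We give $\cD(\R)$ the norm $\|\kappa\|=\|K_\kappa\|_2$, and $\cD(-1,1)$ the norm $\|\kappa\|^2=\int|\kappa(s)|^2(1-|s|)^{-1}ds$. The dual norm of a linear functional $y$ on a subspace $\cK$ is $|y|_\cK$, and $g$ is identified with $\langle g,\cdot\rangle$.

For orthonormal $v_1,\dots,v_R\in C_c^\infty(0,1)$, let
$$\kappa_{ll'}(s)=\int\overline{v_l(s+s')}v_{l'}(s')\,ds',\qquad\bM(y)=\{y(\kappa_{ll'})\}_{l,l'=1}^R,$$
with $y$ extended complex-linearly. Thus $\bM(g)$ is the compression of $W(g)$ to the span of the $v_l$.

\begin{lemma}\label{lem:rec}
Let $\eps,\lambda>0$.
\begin{enumerate}
\item[(i)] There is a real even $\kappa\in\cD(\R)$ with $\sup_{g\in\cH}|g(0)-\langle g,\kappa\rangle|+\|K_\kappa\|_2\le A_\beta+\eps$.
\item[(ii)] Given $v_1,\dots,v_R$, there are a finite-dimensional $\cK\subset\cD(-1,1)$, whose complex span contains all $\kappa_{ll'}$, and a measurable map $\Psi$ from its dual to the Hermitian matrices, such that for all $y$ and all $g\in\cH$
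$$\|\Psi(y)-\bM(g)\|\le\{\rho(\lambda)+\eps\}\max\{1,\ 2|y-g|_\cK/\lambda-1\}.$$
\end{enumerate}
\end{lemma}

Part (i) is a band-limited version of Donoho's optimal kernel. Part (ii) says that finitely many linear measurements nearly achieve $\rho(\lambda)$.

\section{Methodology}\label{sec:method}
Let $\cT$ be the orthogonal projection onto Toeplitz matrices, which averages along diagonals. Put $\tS=\cT(n^{-1}\sum_iY_iY_i^T)$, with entries $\tilde\sigma_k$. If $\kappa(hk)=0$ for $|k|\ge p$, Poisson summation shows that
\begin{equation}\label{eq:y}
y_{x,h}(\kappa)=\sum_k\kappa(hk)\tilde\sigma_ke^{-\ii kx}\quad\text{has mean}\quad\langle f(x+h\,\cdot),\kappa\rangle .
\end{equation}
Take $M=M_0$ to estimate $\Sigma$, and $M=\delta>0$ to estimate $\Sigma^{-1}$. Set
\begin{equation}\label{eq:psi}
\ell=\min\Big\{\log p,\frac{\log(np)}{2\beta+1}\Big\},\qquad
\lambda=\frac{Mp^\beta}{M_1}\Big(\frac{2\ell}n\Big)^{1/2},\qquad
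\psi(M)=M_1p^{-\beta}\rho(\lambda).
\end{equation}
We consider a sequence $n=n(p)$ along which $\lambda\to\lambda_\infty\in[0,\infty]$, and fix a tolerance $\eps>0$. There are three cases.

\begin{enumerate}
\item \textbf{Small samples}, $\lambda_\infty=\infty$. Take $h=(2\pi\lambda^2)^{1/(2\beta+1)}/p$ and $\kappa$ from Lemma~\ref{lem:rec}(i). Set $\hat f(x)=y_{x,h}(\kappa)$ and $\hS=\Sigma(\hat f)$.

\item \textbf{Large samples}, $\lambda_\infty\le\lambda_0$. Set $\hS=\tS$.

\item \textbf{Transition window}, $\lambda_0<\lambda_\infty<\infty$. Fix large integers $J,R$ and a small $\eps'>0$. Let $d(j)=\min\{j,p+1-j\}$. For $a=J+1,\dots,2J$, put $\eta=2^{-a}$ and proceed as follows.

\emph{Split the indices.} The interval $S_a=\{j:d(j)>\eta p\}$ has $p_a$ elements. Let $\cC_a(A)$ keep the two off-diagonal corner blocks of $A$ of size $\lfloor\eta p\rfloor$ and set all other entries to zero.

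\emph{Form frequency windows.} For $r=1,\dots,p_a$, let $x_{a,r}=2\pi r/p_a$. Let $U_{a,r}$ have the columns $p_a^{-1/2}\{e^{2\pi\ii(r+l)j/p_a}1_{S_a}(j)\}_{j=1}^p$ $(l=1,\dots,R)$.

\emph{Recover locally.} Choose orthonormal $v_l\in C_c^\infty(\eta,1-\eta)$ within $L_2$ distance $\eps'$ of $(1-2\eta)^{-1/2}e^{2\pi\ii ls/(1-2\eta)}1_{(\eta,1-\eta)}(s)$. Let $\cK_a,\bM_a,\Psi_a$ be given by Lemma~\ref{lem:rec}(ii) at $\lambda_\infty$. Let $y_{a,r}$ be the restriction of $p^\beta M_1^{-1}y_{x_{a,r},1/p}$ to $\cK_a$.

\emph{Assemble.} Set
$$\hS=\tS+\frac1J\sum_a\Big[\frac{M_1p^{-\beta}}R\re\sum_rU_{a,r}\{\Psi_a(y_{a,r})-\bM_a(y_{a,r})\}U_{a,r}^*-\cC_a(\tS)\Big].$$
\end{enumerate}

In each case, the precision matrix is estimated by $\widehat\Omega=\hS^{-1}$ if $\hS\succeq\delta I/2$, and by $I/\delta$ otherwise.

We invert $\hS$ because a Toeplitz estimator of $\Sigma^{-1}$ cannot be consistent. For an autoregression of order one with a small coefficient $\varphi\neq0$, the first two diagonal entries of $\Sigma^{-1}$ have ratio $1+\varphi^2$ for all $p\ge3$. In particular, the precision matrix bound stated for $\Sigma(1/\hat f)$ in the preprint of \citet{KK} does not hold as written.

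\section{Theoretical Properties}\label{sec:theory}
The infima below are over all estimators. The suprema are over $f\in\cF_\beta$ and either all laws of $Z_i$ allowed in Section~\ref{sec:setup}, or the Gaussian law alone. The answer is the same in both models.

\begin{theorem}\label{thm:main}
Let $\beta>0$, $M_1>0$ and $0\le\delta<M_0$. As $p\to\infty$, uniformly in $n\ge1$,
\begin{align*}
\inf_{\hS}\sup E\|\hS-\Sigma\|^2&=\{1+o(1)\}\,\psi(M_0)^2,\\
\inf_{\widehat\Omega}\sup E\|\widehat\Omega-\Sigma^{-1}\|^2&=\{1+o(1)\}\,\delta^{-4}\psi(\delta)^2\qquad(\delta>0).
\end{align*}
Moreover, for $M=M_0$ and for $M=\delta>0$, the following hold.
\begin{enumerate}
\item[(a)] If $n=o(p^{2\beta}\log p)$, then
$$\psi(M)^2\sim A_\beta^2M_1^{2/(2\beta+1)}\Big\{\frac{4\pi M^2}{2\beta+1}\,\frac{\log(np)}{np}\Big\}^{2\beta/(2\beta+1)}.$$
\item[(b)] If $n\ge2\pi^{2-2\alpha}(M/M_1)^2p^{2\beta}\log p$ and $p$ is large, then
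$$\psi(M)^2=2M^2\log(p)/n,$$
and the minimax risk is attained asymptotically with $\hS=\tS$.
\end{enumerate}
\end{theorem}

In particular, on the whole range both risks are of order
$$\min\Big[\Big\{\frac{\log(np)}{np}\Big\}^{2\beta/(2\beta+1)},\ \frac{\log p}n\Big].$$
Part (a) contains all sample sizes considered by \citet{KK}. Part (b) shows that smoothness ceases to help, even in the constant, once $n$ exceeds a fixed multiple of $p^{2\beta}\log p$. No positive lower bound on $f$ is needed for the covariance matrix.

The proof has three main steps. First, the error of $\tS$ is bounded by decomposing it according to the logarithm of the distance to the ends of the series. The bounds for interactions between nearby scales and between distant scales each reach $(2\log p)^{1/2}$ in normalized units, so it must be shown that they do not add up. Second, in the transition window the local estimators are assembled without loss in the constant. Averaging over cut points separates the corners from the bulk, and Lemma~\ref{lem:rho}(iii) makes it safe to discard the corners. Third, the lower bound hides one uninformative frequency among many informative ones.

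\section{Practical Issues}\label{sec:practice}
For large samples the estimator needs no tuning, and for small samples it is a lag-window estimator. In the transition window we have neither a closed form for $\rho$ nor an efficient algorithm for $\Psi$. The purpose of the third construction is to identify the risk.

Outside case 2, the estimators use $\beta$, $M$ and $M_1$. Since \citet{HIT} adapt to $\beta$ at the level of rates, one may ask for an estimator that also attains the constant adaptively. There is none.

\begin{theorem}\label{thm:adapt}
Let $0<\beta<\beta'$, $p\to\infty$ and $n\le p^{2\beta}$, and let the data be Gaussian. If
$$\sup_{f\in\cF_{\beta'}}E\|\hS-\Sigma\|^2=\mathcal O\big[\{\log(np)/(np)\}^{2\beta'/(2\beta'+1)}\big],$$
then, with $\psi$ defined at smoothness $\beta$,
$$\liminf_{p\to\infty}\ \psi(M_0)^{-2}\sup_{f\in\cF_\beta}E\|\hS-\Sigma\|^2\ge\Big\{1+\frac{2(\beta'-\beta)}{2\beta'+1}\Big\}^{2\beta/(2\beta+1)}>1 .$$
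\end{theorem}

This is the analogue of a phenomenon found in white noise by \citet{Lep}. The proof is a constrained risk argument in the spirit of \citet{BL}.

\appendix
\numberwithin{equation}{section}
\section{Appendix}
We write $t=\log p$. The constants $c,C$ are positive and do not depend on $n$, $p$, $f$ or the law of $Z_i$. An event holds \emph{with high probability} if its probability is at least $1-p^{-c}$ for large $p$. The exponent may depend on the tolerance $\eps$. The class $\cF_\beta$ is equicontinuous, so its members can be approximated uniformly by trigonometric polynomials of a common degree. The auxiliary Lemmas~\ref{lem:noise}--\ref{lem:norm} are stated and proved in Appendix~\ref{app:aux}.

\subsection{Proof of Lemma~\ref{lem:rho}}
We first describe a cut-off. Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to one near zero. Put $\zeta_L(y)=\chi\{L^{-1}\log(1+y^2)\}$ for $L\ge1$. Then $|\zeta_L^{(j)}(y)|\le C_jL^{-1}(1+|y|)^{-j}$ for $j\ge1$. For each fixed $g\in\cH$,
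\begin{equation}\label{eq:cut}
[\zeta_Lg]\le1+\mathcal O(L^{-1}).
\end{equation}
Indeed, $|g^{(j)}(y)|\le C(1+|y|)^{\beta-j}$ for $j\le\gamma$. For $|y|\le|x|$ we have $|\zeta_L(x)-\zeta_L(y)|\le CL^{-1}\{|x-y|/(1+|y|)\}^\alpha$. Hence $\zeta_Lg^{(\gamma)}$ has $\alpha$-H\"older constant at most $1+C/L$. The other terms in Leibniz's formula have derivatives bounded by $CL^{-1}(1+|y|)^{\alpha-1}$, so their H\"older constants are $\mathcal O(1/L)$.

(i) Monotonicity is clear, and the centre $W(g_0)$ gives $\rho(\lambda)\le\lambda$. Multiplying all $g_i$ by $s\le1$ gives $\rho(s\lambda)\ge s\rho(\lambda)$. Continuity follows.

(ii) Let $g(y)=\lambda\int_{-1}^1e^{-\ii ys}ds=2\lambda\sin(y)/y$. Then $\|g^{(\gamma+1)}\|_\infty\le\lambda$. The oscillation of $g^{(\gamma)}$ is at most $2\lambda$ if $\gamma\ge1$, and at most $2(1+1/\pi)\lambda\le\pi\lambda$ if $\gamma=0$. Thus $[g]\le\pi^{1-\alpha}\lambda\le1$. The kernel of $W(g)$ is constant, so $\|W(g)\|=\|W(g)\|_F=\lambda$. Since $\zeta_Lg\to g$ in $L_2$, the choice $g_0=0$, $g_{1,2}=\pm(1-\eps)\zeta_Lg$ is admissible for large $L$. Its radius tends to $(1-\eps)\lambda$.

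(iii) Put $\phi(x)=(2\pi)^{-1}\int_{-\pi}^\pi f^{(\gamma)}(x+z/p)e^{\ii z}dz$. Pairing $z$ with $z-\pi$ gives
$$|\phi(x)|\le\frac{M_1(\pi/p)^\alpha}{2\pi}\sup_\theta\int_0^\pi|\cos(z-\theta)|\,dz=\lambda_0M_1p^{-\alpha}.$$
The $k$th Fourier coefficient of $\phi$ is $(-\ii p)^\gamma\sigma_k\nu(1-k/p)$, where $\nu(s)=(1-s)^\gamma\sin(\pi s)/(\pi s)$. In the corner, $1-k/p=s+s'$, where $s\in[0,\eta]$ depends only on the row and $s'\in[0,\eta]$ only on the column. So, up to transposition, the corner is the entrywise product of $1/\nu(s+s')$ and a matrix of norm at most $p^{-\gamma}\|\phi\|_\infty$. The function $1/\nu$ is analytic in the unit disc and equals one at zero. Expanding it in monomials in $s$ and $s'$ shows that the entrywise product increases the norm by a factor of at most $1+C\eta$.\qed

\subsection{Proof of Lemma~\ref{lem:rec}}
In either space $\cD$, choose increasing finite-dimensional subspaces $\cK_m$ whose union is dense in the topology of test functions. Write $|\cdot|_m$ for the dual norms. We arrange that $|\cdot|_1$ is a norm on the polynomials of degree at most $\gamma$ and, for (ii), that the complex span of $\cK_1$ contains the $\kappa_{ll'}$.

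\emph{Compactness.} Suppose that $[d_m]\le2$ and that $|d_m|_1$ is bounded. The function $d_m$ differs from its Taylor polynomial at zero by at most $2|y|^\beta$. Hence these polynomials have bounded coefficients, and $|d_m(y)|\le C(1+|y|)^\beta$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, together with $\gamma$ derivatives, to some $d$. All pairings converge by dominated convergence.

If also $|d_m|_m\le\lambda$, then $|\langle d,\kappa\rangle|\le\lambda\|\kappa\|$ on $\cD$. For $\cD(\R)$ this means $\|d\|_2\le\lambda$. For $\cD(-1,1)$ it means that $\hat d$ is a function on $(-1,1)$ with
\begin{equation}\label{eq:dhat}
\int_{-1}^1(1-|s|)|\hat d(s)|^2ds\le\lambda^2 .
\end{equation}

(i) Let $\varphi_m(y)=\sup\{g(0):g\in\cH,\ |g-y|_m\le1\}$. This function is concave and finite near zero. By compactness, $\varphi_m(0)\le A_\beta+\eps$ for large $m$. Let $\kappa\in\cK_m$ be a supergradient at zero. For $g\in\cH$ and $|e|_m\le1$,
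$$g(0)\le\varphi_m(g+e)\le\varphi_m(0)+\langle g,\kappa\rangle+e(\kappa).$$
Choose $e(\kappa)=-\|\kappa\|$ and apply this to $\pm g$ to obtain the inequality. Replacing $K_\kappa$ by its even part preserves it and makes $\kappa$ real and even.

(ii) We claim that, for some $m$ and all $g_0\in\cH$,
\begin{equation}\label{eq:claim}
\rad\{\bM(g):g\in\cH,\ |g-g_0|_m\le\lambda\}\le\rho(\lambda)+\eps/2 .
\end{equation}
Suppose not. By Helly's theorem, for each $m$ a violation is witnessed by $g_0$ and $r=R^2+1$ further functions. Subtract the Taylor polynomial of $g_0$ from all of them, which changes neither seminorms nor radii. Passing to the limit gives $g_0,\dots,g_r\in\cH$ such that $\rad\{\bM(g_i):i\ge1\}\ge\rho(\lambda)+\eps/2$ and each $g_i-g_0$ satisfies (\ref{eq:dhat}).

It remains to make the supports compact. Replace each $g_i$ by $\tau^{-\beta}g_i(\tau\,\cdot)$ with $\tau>1$ close to one. This preserves $\cH$ and (\ref{eq:dhat}), and changes the radius arbitrarily little. Each difference $d=g_i-g_0$ now has $\hat d\in L_2(-\tau',\tau')$ for some $\tau'>1$. Write $d=d'+d''$, where $\hat d'=\hat d\,1_{(-\tau',\tau')}$. Then $\zeta_Ld'\to d'$ in $L_2$.

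Let $K$ be a Schwartz function with integral one, whose Fourier transform is constant near zero and supported in $|s|<\tau'-1$. Since $\hat d''$ vanishes on $(-\tau',\tau')$, for $|s|\le1$ we have
$$\int\zeta_Ld''e^{\ii sy}dy=\int(\zeta_L-K*\zeta_L)d''e^{\ii sy}dy .$$
All moments of $K$ of positive order vanish. So Taylor's formula gives $|\zeta_L-K*\zeta_L|(y)\le C_jL^{-1}(1+|y|)^{-j}$ for every $j$. As $d''$ has polynomial growth, the integral tends to zero uniformly in $|s|\le1$.

Consequently $\limsup_L\|W(\zeta_Ld)\|_F\le\lambda$, while $\bM(\zeta_Lg_i)\to\bM(g_i)$. By (\ref{eq:cut}), the functions $\zeta_Lg_i$ are admissible in (\ref{eq:rho}) after multiplication by $1-o(1)$. Compression cannot increase a radius, so we have a contradiction. This proves (\ref{eq:claim}).

Take $\cK=\cK_m$. The image of $\cH$ in its dual is convex, and it is closed by compactness. Given $y$, let $g_0$ represent its nearest point in this image. Let $\Psi(y)$ be the first element of a fixed countable dense set of Hermitian matrices whose maximal distance to the set in (\ref{eq:claim}) is less than $\rho(\lambda)+\eps$. This is a measurable choice.

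For $g\in\cH$, put $s=\max\{1,|y-g|_\cK/\lambda\}$. Projection gives $|g-g_0|_\cK\le s\lambda$. Hence $g'=g_0+(g-g_0)/s$ and $g_0$ both occur in (\ref{eq:claim}). The identity
$$\bM(g)-\Psi(y)=s\{\bM(g')-\Psi(y)\}-(s-1)\{\bM(g_0)-\Psi(y)\}$$
finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By passing to subsequences, we may assume that $\lambda\to\lambda_\infty$. If $\lambda_\infty=\infty$, then $n=o(p^{2\beta}\log p)$ and $\ell\sim\log(np)/(2\beta+1)\sim\log(1/h)$. In this case put $\psi_*=A_\beta M_1h^\beta$. The definition of $h$ gives
\begin{equation}\label{eq:h}
M_1^2h^{2\beta}=4\pi M^2\ell/(nph),
\end{equation}
so $\psi_*^2$ is asymptotic to the expression in (a). If $\lambda_\infty<\infty$, then eventually $n\ge p^{2\beta}$ and $\ell=t$. In this case put $h=1/p$ and $\psi_*=\psi(M)$.

We first prove the risk formulas with $\psi_*$ in place of $\psi(M)$. Both problems are treated at once by setting
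$$w=\max\{1,f/M\},\qquad\Gamma=\Sigma(w),\qquad\Xi=n^{1/2}(\tS-\Sigma)/M .$$
Thus $\Gamma=I$ if $M=M_0$, and $\Gamma=\Sigma/\delta$ if $M=\delta$. Always $\Sigma\preceq M\Gamma$ and $I\preceq\Gamma\preceq CI$. Let $\xi_k$ be the entries of $\Xi$, and let $\Xi_x(\kappa)=\sum_k\kappa(hk)\xi_ke^{-\ii kx}$.

Finally, let $G=G_p$ be the real symmetric Toeplitz matrix with independent entries $\omega_0\sim\mathcal N(0,2/p)$ and $\omega_k\sim\mathcal N\{0,1/(p-k)\}$ for $k\ge1$. For real symmetric $A$,
\begin{equation}\label{eq:G}
\var\tr(AG)=2\|\cT A\|_F^2 .
\end{equation}

\subsubsection{An upper bound}
\begin{prop}\label{prop:up}
For small $\eps>0$, the tuning constants in Section~\ref{sec:method} can be chosen so that $E\|\hS-\Sigma\|^4\le C_\eps t^6\psi_*^4$ and, with high probability,
$$\pm(\hS-\Sigma)\preceq(1+C\eps)\psi_*(2\Gamma-I).$$
\end{prop}

\begin{proof}
The moment bound follows in each case from Lemma~\ref{lem:noise}(i) and the error decompositions below.

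\emph{Small samples.} By (\ref{eq:y}), the bias of $\hat f$ is at most $M_1h^\beta\sup_{g\in\cH}|g(0)-\langle g,\kappa\rangle|$. Its stochastic part is $Mn^{-1/2}\Xi_x(\kappa)$. Since $ph\to\infty$,
$$\sum_k\frac{\kappa(hk)^2}{p-|k|}\sim\frac{2\pi\|K_\kappa\|_2^2}{ph}.$$
By Lemma~\ref{lem:smooth} and (\ref{eq:h}), the stochastic part is, with high probability, at most $(1+C\eps)w(x)M_1h^\beta\|K_\kappa\|_2$ for all $x$. Lemma~\ref{lem:rec}(i) gives $|\hat f-f|\le(1+C\eps)\psi_*w$. This implies the claim, because $\Gamma\preceq2\Gamma-I$.

\emph{Large samples.} Here $\psi_*\sim M(2t/n)^{1/2}$ by Lemma~\ref{lem:rho}. Choose an even trigonometric polynomial $\bar w$, of a degree $m$ depending only on $\eps$ and the class, with $w\le\bar w\le w+\eps$. By the Fej\'er--Riesz theorem, $\Sigma(\bar w)=Q^TQ$, where $Q$ is the $(p+m)\times p$ matrix of convolution with a real filter of length $m+1$.

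Let $A=(a_{j-j'})$ be real symmetric Toeplitz. Outside $2m$ rows and columns, $QAQ^T$ agrees with the Toeplitz matrix of symbol $\bar w\sum a_ke^{-\ii kx}$. Each exceptional row of either matrix has squared norm at most $C_\eps\sum a_k^2$. Therefore
$$\tr(A\Gamma A\Gamma)\le\|QAQ^T\|_F^2\le\|\cT(QAQ^T)\|_F^2+C_\eps\sum_ka_k^2 .$$
Let $A^\circ$ keep only the lags $|k|\le m'$ and $|k|\ge p-m'$. Then $\sum a_k^2\le\|A\|_F^2/m'+\|A^\circ\|_F^2$. For a sufficiently large fixed $m'$, Lemma~\ref{lem:noise}(ii) yields
$$\var\tr(A\Xi)\le2\|\cT(QAQ^T)\|_F^2+\eps^2\|A\|_F^2+C_\eps^2\|A^\circ\|_F^2 .$$
By (\ref{eq:G}), Lemma~\ref{lem:noise}(iii) applies with
$$\Xi'=Q^TG_{p+m}Q+\eps G'+C_\eps(G'')^\circ,$$
where $G',G''$ are independent copies of $G_p$, independent of $G_{p+m}$. The last term involves a bounded number of Gaussian variables, so its norm is at most $\eps t^{1/2}$ with high probability. Also $\|Q\Gamma^{-1/2}\|^2\le1+\eps$. Lemma~\ref{lem:norm} now gives, with high probability,
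$$\|\Gamma^{-1/2}\Xi\Gamma^{-1/2}\|\le(1+C\eps)(2t)^{1/2}.$$

\emph{Transition window.} Here $\psi_*\asymp(t/n)^{1/2}$. Let $g_{a,r}=p^\beta M_1^{-1}f(x_{a,r}+\cdot/p)$, which lies in $\cH$. Let $\Pi_{a,r}=U_{a,r}U_{a,r}^*$ and $\cQ_a(A)=R^{-1}\sum_r\Pi_{a,r}A\Pi_{a,r}$. Note that $R^{-1}\sum_r\Pi_{a,r}$ is the coordinate projection on $S_a$. By (\ref{eq:y}),
$$\hS-\Sigma=\re\{E_1+Mn^{-1/2}(E_2+E_3)\},$$
where
\begin{align*}
E_1&=\frac1J\sum_a\Big[\frac{M_1p^{-\beta}}R\sum_rU_{a,r}\{\Psi_a(y_{a,r})-\bM_a(g_{a,r})\}U_{a,r}^*-\cC_a(\Sigma)\Big],\\
E_2&=\cL(\Xi),\qquad\cL(A)=A-\frac1J\sum_a\{\cQ_a(A)+\cC_a(A)\},\\
E_3&=\frac1{JR}\sum_{a,r}U_{a,r}\big[U_{a,r}^*\Xi U_{a,r}-\bM_a(\Xi_{x_{a,r}})\big]U_{a,r}^* .
\end{align*}

For $E_2$, write $G_S$ for $G$ with all entries outside $S\times S$ set to zero. Use the layers $D_b$ of Appendix~\ref{app:gauss}, so that $S_a^c=D_0\cup\dots\cup D_{B-a}$. Merge all layers up to $B-2J$ into one, labelled $B-2J$. In $G-J^{-1}\sum_a(G_{S_a}+G_{S_a^c})$, the block $(b,b')$ of $G$ is multiplied by a number between $0$ and $|b-b'|/J$. The bound (\ref{eq:layers}) also holds between the merged layer and any higher one. So this difference has norm at most $C(J+t^{1/2}/J)$.

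Next, (\ref{eq:block}) gives $\|G_{S_a^c}-\cC_a(G)\|\le C(1+2^{-J/2}t^{1/2})$. Lemma~\ref{lem:window} gives $\|G_{S_a}-\cQ_a(G)\|\le C2^J\{1+(t/R)^{1/2}\}$. Choose $J\ge1/\eps$ and then $R$ large. Then $\|\cL(G)\|\le C\eps t^{1/2}$ with high probability. Lemma~\ref{lem:noise}(iii), with $\Xi'=CG$, gives the same bound for $E_2$.

For $E_3$, each entry of the square bracket has the form $\sum_kc_k\xi_ke^{-\ii kx_{a,r}}$. By convergence of Riemann sums and the choice of $v_l$, we have $\max|c_k|\le2\eps'+o(1)$. Also $c_k=0$ for $|k|>(1-2^{1-a})p+2$. Thus $\sum|c_k|^2/(p-|k|)\le C2^{2J}\eps'^2$. Apply Lemma~\ref{lem:noise}(i) to real and imaginary parts, and take a union bound. This gives $\|E_3\|\le CR2^J\eps't^{1/2}$ with high probability, which is at most $\eps t^{1/2}$ for small $\eps'$.

For $E_1$, apply Lemma~\ref{lem:smooth} to a finite $\eps$-net of the unit sphere of each $\cK_a$. With high probability, $|y_{a,r}-g_{a,r}|_{\cK_a}\le(1+C\eps)w(x_{a,r})\lambda_\infty$ for all $a,r$. Lemma~\ref{lem:rec}(ii) then gives
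$$M_1p^{-\beta}\|\Psi_a(y_{a,r})-\bM_a(g_{a,r})\|\le(1+C\eps)\psi_*\{2w(x_{a,r})-1\}.$$
Since $\lambda_0=\rho(\lambda_0)\le\rho(\lambda_\infty)$, Lemma~\ref{lem:rho}(iii) gives $\|\cC_a(\Sigma)\|\le(1+C\eps)\psi_*$. Using $\Gamma\succeq I$, we obtain
$$\pm E_1\preceq(1+C\eps)\psi_*(2\Gamma'-I),\qquad\Gamma'=\frac1J\sum_a\Big\{\frac1R\sum_rw(x_{a,r})\Pi_{a,r}+\Gamma_{S_a^c}\Big\}.$$

It remains to check that $\|\Gamma'-\Gamma\|\le C\eps$. At a cost of $C\eps$, replace $w$ by a trigonometric polynomial of fixed degree $m$. Up to $o(1)$ in norm, the inner sum is the circulant matrix on $S_a$ with symbol $w$. The term in braces then differs from $\Gamma$ by a matrix of bounded norm, whose rows and columns lie within distance $m$ of the two ends of $S_a$. These index sets are disjoint for different $a$ when $p$ is large. So the average of the differences has norm at most $C/J$.
\end{proof}

For $M=M_0$ we have $2\Gamma-I=I$. By the Cauchy--Schwarz inequality, the exceptional event contributes $\mathcal O(t^3p^{-c/2}\psi_*^2)$ to the risk. Letting $\eps\downarrow0$ gives the upper bound for $\Sigma$.

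For $M=\delta$, we always have $\|\widehat\Omega-\Sigma^{-1}\|\le C\|\hS-\Sigma\|$, so the exceptional event is again negligible. On the good event,
$$\widehat\Omega-\Sigma^{-1}=-\Sigma^{-1}(\hS-\Sigma)\Sigma^{-1}+\mathcal O(\psi_*^2).$$
The upper bound follows from $\Sigma^{-1}(2\Gamma-I)\Sigma^{-1}=2\delta^{-1}\Sigma^{-1}-\Sigma^{-2}\preceq\delta^{-2}I$.

\subsubsection{A lower bound}\label{app:low}
\begin{prop}\label{prop:low}
For Gaussian data, the minimax risks for $\Sigma$ and $\Sigma^{-1}$ are at least $\{1-o(1)\}\psi_*^2$ and $\{1-o(1)\}\delta^{-4}\psi_*^2$, with $M=M_0$ and $M=\delta$ respectively.
\end{prop}

\begin{proof}
\emph{The prior.} Fix $\eps'>0$. We choose an amplitude $a$, compactly supported $g_0,\dots,g_r\in\cH$, a number $\vartheta<1$, and a probability vector $q$ on $\{1,\dots,r\}$.

If $\lambda_\infty=\infty$, take $a=M_1h^\beta$, $g_0=0$, $g_{1,2}=\pm g$ and $q=(1/2,1/2)$. Here $\vartheta=\|g\|_2^2<1$ and $g(0)>(1-\eps')A_\beta$. Such a compactly supported $g$ exists by (\ref{eq:cut}).

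If $\lambda_\infty<\infty$, put $\lambda_*=\max\{\lambda_\infty,\lambda_0\}$ and $a=M_1p^{-\beta}\min\{1,\lambda/\lambda_*\}$. Then $a\rho(\lambda_*)\sim\psi_*$. Choose the $g_i$ with $\vartheta=\max_i\|W(g_i-g_0)\|_F^2/\lambda_*^2<1$ and radius larger than $(1-\eps')\rho(\lambda_*)$. The operators are compact, so a compression $\bM$ to finitely many smooth orthonormal $v_k$ still has radius larger than this. By the minimax theorem, there is a $q$ with
\begin{equation}\label{eq:bayes}
\inf_A\sum_iq_i\|A-\bM(g_i)\|^2\ge(1-\eps')^2\rho(\lambda_*)^2 .
\end{equation}

Fix $\eps>0$ with $\vartheta+2\eps<1$. Put $N=\lfloor h^{\eps-1}\rfloor$ and $x_l=lh^{1-\eps}$ $(l=1,\dots,N)$. For $\theta\in\{0,\dots,r\}^N$, define on $[-\pi,\pi]$
$$f_\theta(x)=\mu+a\sum_l\Big\{g_{\theta_l}\Big(\frac{x-x_l}h\Big)+g_{\theta_l}\Big(\frac{-x-x_l}h\Big)\Big\},$$
with $\mu=M_0-Ca$ or $\mu=\delta+Ca$, so that $\mu\to M$. The bumps are at distances much larger than $h$. So $[f_\theta]\le M_1$, and $f_\theta\in\cF_\beta$ for large $p$. Moreover,
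$$\Sigma_\theta=\Sigma(f_\theta)=\mu I+\sum_l2\re B_l(g_{\theta_l}),$$
where $B_l(g)$ is Toeplitz with entries $ah\,\hat g(hk)e^{\ii kx_l}$. We have $\|\Sigma_\theta-\mu I\|\le Ca$, $a\log(1/h)\to0$ and $na^2ph=\mathcal O\{\log(1/h)\}$.

\emph{Likelihood ratios.} We use a truncated second moment argument; see \citet{IS}. Fix $\theta$. Let $P$ be the law of the data under $f_\theta$. Let $P_l$ be the law after $\theta_l$ is replaced by $0$, and put $L_l=dP_l/dP$. The change in the covariance matrix is $\Delta_l=2\re B_l(d_l)$, where $d_l=g_0-g_{\theta_l}$.

Products of the functions $\hat d_l$ and their conjugates are integrable and of bounded variation. Riemann sums and summation by parts therefore give, uniformly in $\theta$ and $l\ne l'$,
$$\frac n{4M^2}\|\Delta_l\|_F^2\le\{\vartheta+o(1)\}\log(1/h),\qquad n|\tr(\Delta_l\Delta_{l'})|\le Cna^2ph\cdot h^\eps=o(1).$$
For the first bound, $\|\Delta_l\|_F^2=2a^2h^2\sum_k(p-|k|)|\hat d_l(hk)|^2+o(a^2ph)$. The main term is at most $a^2ph\{\|d_l\|_2^2/\pi+o(1)\}$ if $ph\to\infty$, and equals $2a^2\{\|W(d_l)\|_F^2+o(1)\}$ if $h=1/p$. Now use (\ref{eq:h}) or (\ref{eq:psi}). The oscillating sums are small because $2x_l$ and $|x_l\pm x_{l'}|$ lie between $h^{1-\eps}$ and $2$.

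Put $D_l=\Sigma_\theta^{-1/2}\Delta_l\Sigma_\theta^{-1/2}$, so that $\|D_l\|\le Ca$. Under $P_l$, the variable $\log L_l$ has mean
$$\tfrac n2\{\tr D_l-\log\det(I+D_l)\}\le\{\vartheta+o(1)\}\log(1/h)$$
and variance $n\|D_l\|_F^2/2=\mathcal O\{\log(1/h)\}$. For $l\ne l'$,
$$E_P(L_lL_{l'})=\det(I-D_lD_{l'})^{-n/2}=\exp\big[n\tr(\Delta_l\Delta_{l'})/(2\mu^2)+\mathcal O\{a\log(1/h)\}\big]\to1 .$$
Let $\bar L=N^{-1}\sum_lL_l1\{L_l\le h^{-\vartheta-\eps}\}$. By Chebyshev's inequality and the last display,
\begin{equation}\label{eq:L}
E_P\bar L\to1,\qquad E_P\bar L^2\le1+o(1)+2h^{1-\vartheta-2\eps}.
\end{equation}
Hence $\bar L\to1$ in $L_2(P)$, and $N^{-1}\sum_lP_l$ is within $o(1)$ of $P$ in total variation, uniformly in $\theta$.

\emph{The Bayes risk.} Draw the $\theta_l$ independently from $q$. We may assume that $\|\hS-\mu I\|\le2Ca$, since otherwise replacing $\hS$ by $\mu I$ reduces the loss. The loss is then $\mathcal O(a^2)$. So the Bayes risk changes by only $o(a^2)$ if we pick $l$ uniformly and draw the data from $P_l$, while keeping the target $\Sigma_\theta$.

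In this modified model, $\theta_l$ is independent of the data, of $l$ and of the other coordinates of $\theta$. Conditioning on these shows that the Bayes risk is at least
\begin{equation}\label{eq:cond}
\min_l\inf_A\sum_iq_i\|A-2\re B_l(g_i)\|^2-o(a^2).
\end{equation}

If $ph\to\infty$, let $u=p^{-1/2}(e^{\ii jx_l})_j$. Then $u^*\{2\re B_l(g)\}u$ is the Fej\'er mean of the perturbation at $x_l$, and it equals $a\{g(0)+o(1)\}$.

If $h=1/p$, let $U$ have the columns $p^{-1/2}\{e^{\ii jx_l}v_k(j/p)\}_j$. Then $U^*U\to I$ and $U^*B_l(g_i)U=a\{\bM(g_i)+o(1)\}$. Summation by parts gives $U^*\overline{B_l(g_i)}U=o(a)$, because $px_l\ge p^\eps$. So (\ref{eq:bayes}) applies.

All these limits are uniform in $l$. In both cases (\ref{eq:cond}) is at least $\{(1-\eps')^2-o(1)\}\psi_*^2$. Letting $\eps'\downarrow0$ proves the bound for $\Sigma$.

Given $\widehat\Omega$, apply the same argument to $\hS=2\mu I-\mu^2\widehat\Omega$. Since $\hS-\Sigma_\theta=-\mu^2(\widehat\Omega-\Sigma_\theta^{-1})+\mathcal O(a^2)$ and $\mu\to\delta$, the second bound follows.
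\end{proof}

\subsubsection{Identification of $\psi_*$}
It remains to show that $\psi_*\sim\psi(M)$ when $\lambda\to\infty$, that is,
\begin{equation}\label{eq:asym}
\rho(\lambda)\sim A_\beta(2\pi\lambda^2)^{\beta/(2\beta+1)}\qquad(\lambda\to\infty).
\end{equation}
Let $\lambda_j\to\infty$. For each fixed $j$, there is a sequence $n(p)$ along which $\lambda\to\lambda_j$. By the case $\lambda_\infty<\infty$, we can select $(n_j,p_j)$ with $p_j\to\infty$ and $\lambda/\lambda_j\to1$, such that the minimax risk for $\Sigma$ is asymptotic to $M_1^2p_j^{-2\beta}\rho(\lambda_j)^2$. Evaluating the same risk by the case $\lambda_\infty=\infty$ gives (\ref{eq:asym}).

This proves the two risk formulas and (a). Part (b) follows from Lemma~\ref{lem:rho}(ii) and case 2 of Section~\ref{sec:method}.\qed

\subsection{Proof of Theorem~\ref{thm:adapt}}
Here $\lambda\to\infty$. Put $\varsigma=2(\beta'-\beta)/(2\beta'+1)$. By the dilation $g\mapsto\tau^{-\beta}g(\tau\,\cdot)$ and (\ref{eq:cut}), there is a compactly supported $g\in\cH$ with $\vartheta=\|g\|_2^2<1+\varsigma$ and $g(0)$ arbitrarily close to $(1+\varsigma)^{\beta/(2\beta+1)}A_\beta$. Choose $\eps$ with $\vartheta+2\eps<1+\varsigma$.

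Use the construction of Section~\ref{app:low} with $g_0=g$, $g_1=0$ and all $\theta_l=1$. Then $P$ corresponds to the constant density $\mu\in\cF_{\beta'}$, and $P_l$ to a single pair of bumps. The derivation of (\ref{eq:L}) did not use $\vartheta<1$.

Let $\mathcal E=\{\|\hS-\mu I\|>\eps a\}$. The hypothesis and Markov's inequality give $P(\mathcal E)=\mathcal O(h^\varsigma)$. Therefore
$$N^{-1}\sum_lP_l(\mathcal E)\le1-E_P\bar L+\{P(\mathcal E)E_P\bar L^2\}^{1/2}\to0 .$$
Outside $\mathcal E$, the error under $P_l$ is at least $\|2\re B_l(g)\|-\eps a\ge a\{g(0)-\eps-o(1)\}$. Since $\psi(M_0)\sim A_\beta a$, the result follows.\qed

\section{Proofs of Auxiliary Lemmas for Theorem~\ref{thm:main}}\label{app:aux}
\subsection{The sampling error}
We use two inequalities of \citet[Theorems 1.1 and 2.1]{RV}. Let $Z$ have independent standardized coordinates as in Section~\ref{sec:setup}. For any matrix $B$, each of the bounds
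$$|Z^TBZ-\tr B|\le C(\|B\|_Fs^{1/2}+\|B\|s),\qquad\|BZ\|_2\le\|B\|_F+C\|B\|s^{1/2}$$
fails with probability at most $2e^{-s}$. The first is the Hanson--Wright inequality.

For a real symmetric Toeplitz matrix $A$, put $\tilde A=\Sigma^{1/2}A\Sigma^{1/2}/M$. Then
$$\tr(A\Xi)=n^{-1/2}\sum_i(Z_i^T\tilde AZ_i-\tr\tilde A).$$
If $c_{-k}=\bar c_k$, then $\sum c_k\xi_k=\tr(A\Xi)$, where $A$ has entries $\re c_k/(p-|k|)$. In this case $\|A\|_F^2\le\sum|c_k|^2/(p-|k|)$.

\begin{lemma}\label{lem:noise}
\begin{enumerate}
\item[(i)] We have $\pr\{|\tr(A\Xi)|>C(\|A\|_Fs^{1/2}+\|A\|sn^{-1/2})\}\le2e^{-s}$. Moreover,
$$E\sup_x\Big|\sum_kc_k\xi_ke^{-\ii kx}\Big|^4\le Ct^4\Big(\sum_k\frac{|c_k|^2}{p-|k|}\Big)^2,\qquad E\|\Xi\|^4\le Ct^6 .$$
\item[(ii)] We have $\var\tr(A\Xi)\le2\tr(A\Gamma A\Gamma)+C\|\diag\tilde A\|_F^2\le C\|A\|_F^2$. For each $\eps>0$ there is an $m$ such that $\|\diag\tilde A\|_F\le\eps\|A\|_F+C\|A_{\le m}\|_F$, where $A_{\le m}$ keeps the lags $|k|\le m$.
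\item[(iii)] Let $n\ge p^{2\beta}$. Let $\Xi'$ be a centred Gaussian real symmetric Toeplitz matrix with $\var\tr(A\Xi')\ge\var\tr(A\Xi)$ for all $A$. Let $\cL$ be a linear map into the Hermitian $p\times p$ matrices with $\|\cL(A)\|\le C\|A\|$. Then, for large $p$ and all $x$,
$$\pr\{\|\cL(\Xi)\|>x+2\}\le\pr\{\|\cL(\Xi')\|>x\}+p^{-c}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tail bound is the Hanson--Wright inequality for the stacked vector of the $Z_i$. By Bernstein's inequality, a trigonometric polynomial of degree less than $p$ is bounded by twice its maximum on a grid of $Cp$ points. A union bound and $\|A\|\le\|A\|_F$ give the first moment bound. Taking $c_k=1$ gives the second.

(ii) Use $\var(Z^T\tilde AZ)=2\|\tilde A\|_F^2+\sum_j(EZ_j^4-3)\tilde A_{jj}^2$ and $\Sigma\preceq M\Gamma$. Next, approximate $f$ by a trigonometric polynomial and the square root by an algebraic polynomial. This produces a matrix $V$ of fixed bandwidth that is arbitrarily close to $\Sigma^{1/2}$ in norm. The diagonal of $VAV$ involves only boundedly many lags of $A$, which proves the last claim.

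(iii) We use Lindeberg's replacement method. Put $\theta=\log(2p)$ and
$$S(A)=\theta^{-1}\log\tr(e^{\theta A}+e^{-\theta A}),\qquad\text{so that}\qquad\|A\|\le S(A)\le\|A\|+1 .$$
Duhamel's formula and H\"older's inequality for Schatten norms give
$$|\partial_s^k\tr e^{A+sX}|\le\|X\|^k\tr e^{A+sX}.$$
Let $\chi:\R\to[0,1]$ be a smooth step from $0$ at $x+1$ to $1$ at $x+2$. The third derivative of $\chi\circ S\circ\cL$ in direction $X$ is then at most $Ct^2\|X\|^3$.

Replace the $n$ summands of $\Xi$, one at a time, by Gaussian matrices with the same covariance. The argument for (i), with one observation, bounds the third moment of the norm of either kind of summand by $Ct^{9/2}n^{-3/2}$. The total error is thus $\mathcal O(t^{13/2}n^{-1/2})$. Finally, by Anderson's inequality, enlarging the covariance of a centred Gaussian vector cannot decrease the probability of leaving a symmetric convex set.
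\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\kappa\ne0$ be fixed, with $\kappa\in\cD(\R)$ in case 1 and $\kappa\in\cD(-1,1)$ in case 3 of Section~\ref{sec:method}. Put $v^2=\sum_k|\kappa(hk)|^2/(p-|k|)$. For small $\eps>0$, with high probability,
$$|\Xi_x(\kappa)|\le(1+C\eps)\,w(x)\,v\,\{2\log(1/h)\}^{1/2}\quad\text{for all }x .$$
\end{lemma}

\begin{proof}
In both cases $v^2\asymp(ph)^{-1}$, $nph\ge p^c$, $n\le p^C$, $1/h\le p$ and $\log(1/h)\asymp t$. Write $\Xi_x(\kappa)=\tr(A\Xi)$, where $A=\re A'$ and $A'$ has entries $\kappa(hk)e^{-\ii kx}/(p-|k|)$. Then $\|A'\|_F=v$ and $\|A\|\le C/(ph)$.

First let $x$ be at distance at least $h^{1-\eps}$ from $\pi\mathbb Z$. Summation by parts gives
$$2\|A\|_F^2=v^2+\re\sum_k\frac{\kappa(hk)^2e^{-2\ii kx}}{p-|k|}=\{1+o(1)\}v^2 .$$
If $w$ is a trigonometric polynomial of fixed degree $m$, then $\|\Gamma A'-w(x)A'\|_F=o(v)$. Indeed, outside $2m$ rows this matrix has $\mathcal O(p/h)$ non-zero entries, each of size $\mathcal O(h/p)$. The exceptional rows contribute $\mathcal O\{m/(hp^2)\}$ to its squared norm. By uniform approximation the estimate extends to our $w$. Hence
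$$2\|\tilde A\|_F^2\le2\|\Gamma A\|_F^2\le\{w(x)^2+o(1)\}v^2 .$$
Lemma~\ref{lem:noise}(ii) also gives $\|\diag\tilde A\|_F=o(v)$.

Now write $\Xi_x(\kappa)/v=Z^TBZ-\tr B$. Here $Z$ stacks the $Z_i$, and $B$ is block diagonal with blocks $\tilde A/(vn^{1/2})$. So $\|B\|\le p^{-c}$ and $2\|B\|_F^2\le w(x)^2+o(1)$. Let $T$ be the strictly lower triangular part of $B$. A dyadic decomposition of the triangle gives $\|T\|\le Ct\|B\|$. The off-diagonal part of the quadratic form is $\sum_jX_jZ_j$, where $X=2TZ$ is predictable.

By the two inequalities quoted above and the sub-Gaussian tail bound, the following hold outside an event of probability $p^{-5}$. The diagonal part is $o(t^{1/2})$, we have $\max|X_j|\le p^{-c/2}$, and $\|X\|_2^2\le(1+\eps)w(x)^2$.

For sufficiently small $|s|$, we have $Ee^{sZ_j}\le e^{(1+\eps)s^2/2}$. Therefore, for $|\theta|\le Ct^{1/2}$,
$$E\exp\Big[\theta\sum_jX_jZ_j1\{|X_j|\le p^{-c/2}\}-(1+\eps)\theta^2\|X\|_2^2/2\Big]\le1 .$$
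Chernoff's bound yields, for $s\le2t$,
$$\pr\{|\Xi_x(\kappa)|/v>(1+\eps)w(x)(2s)^{1/2}+o(t^{1/2})\}\le2e^{-s}+p^{-5}.$$

Take $s=(1+2\eps)\log(1/h)$ and a union bound over a grid of mesh $h^{1+\eps}$. Only $\mathcal O(h^{-2\eps})$ grid points are within $h^{1-\eps}$ of $\pi\mathbb Z$. For those, Lemma~\ref{lem:noise}(i) with $s=3\eps\log(1/h)$ suffices when $\eps$ is small. Since $\Xi_x(\kappa)$ has degree $\mathcal O(1/h)$ in $x$, Bernstein's inequality and equicontinuity of $w$ extend the bound to all $x$.
\end{proof}

\subsection{The Gaussian Toeplitz matrix}\label{app:gauss}
We identify a vector with the trigonometric polynomial having these coefficients, and use normalized Lebesgue measure on the circle. A block $G_{I'I}$ indexed by two intervals acts as multiplication by $\sum_{k\in I'-I}\omega_{|k|}e^{\ii kx}$, followed by projection on $I'$. We repeatedly use Gaussian concentration: an $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $Lx$ with probability at most $e^{-x^2/2}$.

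\begin{lemma}\label{lem:block}
Fix $\eps\in(0,1]$. For an interval $I\subset\{0,\dots,p-1\}$, put $\phi=\sum_{k\in I}\omega_ke^{\ii kx}$, $s^2=\sum_I\var\omega_k$ and $\tau^2=\max_I\var\omega_k$. With high probability, for all $I$, all $m\le p$ and all unit vectors $u$ supported on $m$ consecutive integers,
$$\|\phi u\|_2\le(1+\eps)s+C_\eps\tau(mt)^{1/2},\qquad\|\phi^2u\|_2^{1/2}\le C_\eps\{s+(s^2\tau^2mt^2)^{1/4}\}.$$
\end{lemma}

\begin{proof}
We may take $u$ supported on $\{0,\dots,m-1\}$. Let $q=\lceil(1+1/\eps)m\rceil$ and $x_l=\pi l/q$ $(l=1,\dots,2q)$. Let $\Phi_l$ be the Fej\'er kernel with coefficients $(1-|k|/q)_+$, centred at $x_l$. Let $\tilde u$ have coefficients $u_k/(1-k/q)$. Then
$$u=\frac1{2q}\sum_l\tilde u(x_l)\Phi_l,\qquad\frac1{2q}\sum_l\Phi_l=1,\qquad\frac1{2q}\sum_l|\tilde u(x_l)|^2\le(1+\eps)^2 .$$
Jensen's inequality gives $\int|\phi|^r|u|^2\le(1+\eps)^2\max_l\int|\phi|^r\Phi_l$.

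View $(\int|\phi|^r\Phi_l)^{1/r}$ as a function of the underlying standard Gaussian vector $z$. We have $\Phi_l\le q$, $\|\phi\|_2\le\tau\|z\|_2$ and $\|\phi\|_\infty\le s\|z\|_2$. For $r=2$, the mean is at most $s$ and the Lipschitz constant is at most $\tau q^{1/2}$. For $r=4$, they are at most $3^{1/4}s$ and $(s^2\tau^2q)^{1/4}$. Concentration and a union bound over the $\mathcal O(p^4)$ choices of $I,m,l$ complete the proof.
\end{proof}

We work on this event, both for the given $\eps$ and for $\eps=1$. Blocks with lags of both signs are split into two. If $|I|\le m$, $|I'|\le m'$, $m\le m'$, and the entries of $G_{I'I}$ have variance at most $v$, it follows that
\begin{equation}\label{eq:block}
\|G_{I'I}\|\le Cv^{1/2}\{m'^{1/2}+(mt)^{1/2}\}.
\end{equation}

Let $B=\lceil\log_2p\rceil$, and define the layers
$$D_b=\{j:2^{b-B-1}p<d(j)\le2^{b-B}p\}\qquad(b=0,\dots,B),$$
with coordinate projections $P_b$. Each layer has a left and a right part, which are intervals of length at most $2^b$. Since $p-|j-j'|\ge\max\{d(j),d(j')\}$, the entries of $P_aGP_b$ have variance at most $C2^{-\max\{a,b\}}$. Hence
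\begin{equation}\label{eq:layers}
\|P_aGP_b\|\le C(1+2^{-|a-b|/2}t^{1/2}).
\end{equation}

Next, let $S$ be an interval of length $m$, or a union of two disjoint intervals of length $m$. Let $\Pi_r$ project on the discrete Fourier vectors of frequencies $r+1,\dots,r+R$ modulo $m$ on each interval. Put $\cQ(A)=R^{-1}\sum_{r=1}^m\Pi_rA\Pi_r$.

\begin{lemma}\label{lem:window}
Fix $v_0,R$ and $\eps$, and suppose that the entries of $G_S$ have variance at most $v_0/m$. With high probability, uniformly in the choice of $S$,
$$\|G_S-\cQ(G)\|\le Cv_0^{1/2}\{1+(t/R)^{1/2}\}\quad\text{if }m\ge2R,\qquad\|G_S\|\le(2\log m)^{1/2}+\eps t^{1/2}.$$
Here uniformity means that the probability bound does not depend on $S$.
\end{lemma}

\begin{proof}
Let $U$ be the cyclic shift within each interval. Comparing entries in the Fourier basis gives
$$\cQ(G)=\sum_{-m/2<s\le m/2}q_sU^sG_SU^{-s},\qquad q_s=\frac{\sin^2(\pi Rs/m)}{mR\sin^2(\pi s/m)},\quad q_0=\frac Rm .$$
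The $q_s$ sum to one, and $q_s\le\min\{R/m,m/(4Rs^2)\}$. So $\sum q_s(|s|/m)^{1/2}\le CR^{-1/2}$.

By the Toeplitz property, $G_S-U^sG_SU^{-s}$ vanishes outside the at most $2|s|$ rows and columns that wrap around. By (\ref{eq:block}), its norm is at most $Cv_0^{1/2}\{1+(|s|t/m)^{1/2}\}$. This proves the first bound.

For the second, take $R$ so large that the first is at most $\eps t^{1/2}/2$ for large $p$. If $m<2R$, the claim is immediate from Gaussian tails. Otherwise, $\|\cQ(G)\|\le\max_r\|\Pi_rG\Pi_r\|$. For a complex unit vector $u$, (\ref{eq:G}) gives
$$\var(u^*Gu)\le2\|\re(uu^*)\|_F^2=1+|u^Tu|^2 .$$
On the range of $\Pi_r$ we have $u^Tu=0$, unless two frequencies of the window sum to zero modulo $m$. This happens for at most $4R$ values of $r$.

So $\|\Pi_rG\Pi_r\|$ has Lipschitz constant at most $1$ for all other $r$, and at most $2^{1/2}$ for the exceptional ones. Its mean is at most $CR$, since the rank is at most $2R$. Concentration and a union bound give $\max_r\|\Pi_rG\Pi_r\|\le(2\log m)^{1/2}+\eps t^{1/2}/2$ with high probability.
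\end{proof}

\begin{lemma}\label{lem:norm}
For small $\eps>0$, with high probability, $\|G\|\le(1+C\eps)(2t)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $J=\lceil1/\eps\rceil$, and put $L=\lceil3\log_2t\rceil$. Define
$$H=\sum_{a,b}(1-|a-b|/J)_+P_aGP_b,\qquad F_b=P_bG\sum_{a<b-L}P_a,\qquad F=\sum_bF_b .$$
By (\ref{eq:layers}),
\begin{equation}\label{eq:mid}
\|G-H-F-F^T\|\le C\sum_{k=1}^L\min\{1,k/J\}(1+2^{-k/2}t^{1/2})\le C\eps t^{1/2}.
\end{equation}

\emph{Nearby scales.} We have $H=J^{-1}\sum_{c=1-J}^BG_{S(c)}$, where $S(c)=D_c\cup\dots\cup D_{c+J-1}$ and layers outside $0,\dots,B$ are empty. Each index lies in exactly $J$ of these sets. Each non-empty set satisfies the assumptions of Lemma~\ref{lem:window} with $m\le2^{c+J}$ and $v_0=C2^J$. A union bound over the $\mathcal O(t)$ sets gives, with high probability,
\begin{equation}\label{eq:near}
\pm H\preceq V=\sum_bv_bP_b,\qquad v_b=(2b\log2)^{1/2}+2\eps t^{1/2}.
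\end{equation}

\emph{Distant scales.} The matrix $F_b$ vanishes unless $b>L$. It maps two end intervals of length $m\le2^{b-L}$ into the two parts of $D_b$.

For the two blocks joining opposite sides, the lags have one sign, and $p-|k|$ ranges between $2^{b-B-1}p$ and $2^{b-B}p+m$. In Lemma~\ref{lem:block} we therefore have $s^2\le\log2+C2^{-L}$ and $\tau^2mt\le C2^{-L}t$. These two blocks have orthogonal domains and orthogonal ranges.

The blocks joining equal sides have variances at most $C/p$. By (\ref{eq:block}), their norms are at most $C(2^b/p)^{1/2}$. Thus
\begin{equation}\label{eq:far}
\|F_b\|^2\le(1+C\eps)\log2+C(2^b/p)^{1/2}.
\end{equation}

\emph{The two parts nearly decouple.} We claim that $\|HF_b\|\le C_\eps$ for all $b$. It suffices to bound $G_{I''I'}G_{I'I}u$, where $u$ is a unit vector on an end interval $I$ of length $m\le2^{b-L}$, $I'$ is a part of $D_b$, and $I''$ is a part of a layer within $J$ of $b$.

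Let $\phi$ and $\phi'$ be the multipliers of $G_{I'I}$ and $G_{I''I'}$. Each has at most $C_\eps2^b$ coefficients, of variance at most $C_\eps2^{-b}$. Since $2^{-b}mt^2\le1$, Lemma~\ref{lem:block} gives
$$\|\phi'\phi u\|_2^2\le\|\phi'^2u\|_2\|\phi^2u\|_2\le C_\eps .$$
Write $G_{I'I}u=\phi u-u_1-u_2$, where $u_1,u_2$ are the portions of $\phi u$ on the two sides of $I'$. Each is supported on at most $m$ consecutive integers, and involves at most $m$ consecutive coefficients of $\phi$. Lemma~\ref{lem:block} gives $\|u_i\|_2\le C_\eps$, and then $\|\phi'u_i\|_2\le C_\eps$. This proves the claim.

\emph{Conclusion.} For a real unit vector $u$, put $y=V^{-1}Fu=\sum_bF_bu/v_b$. There are $\mathcal O(t)$ layers, and $v_b^2\ge\eps^2t$. So (\ref{eq:far}) gives $\|y\|_2\le C_\eps$. Each $HF_bu$ is supported within $J$ layers of $b$, so the claim gives $\|Hy\|_2\le C_\eps$ as well.

Expanding $(u-y)^T(V-H)(u-y)\ge0$, we obtain
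\begin{align*}
u^THu+2u^TFu&\le u^TVu+\sum_b\|F_bu\|_2^2/v_b+2u^THy-y^THy\\
&\le\sum_a\|P_au\|_2^2\Big(v_a+\sum_{b>a}\|F_b\|^2/v_b\Big)+C_\eps .
\end{align*}
By (\ref{eq:near}), (\ref{eq:far}) and comparison with an integral,
$$\sum_{b>a}\|F_b\|^2/v_b\le(1+C\eps)\{(2B\log2)^{1/2}-(2a\log2)^{1/2}\}+o(1).$$
The term $(2a\log2)^{1/2}$ in $v_a$ cancels. Since $B\log2\le t+1$, the quadratic form is at most $(1+C\eps)(2t)^{1/2}$. The same argument applies to $-G$, and (\ref{eq:mid}) completes the proof.
\end{proof}

\end{document}
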